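\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\ME}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\until}{\mathbin{\mathcal{U}}}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\exec}{\mathrm{exec}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\chk}{\mathrm{chk}}
\newcommand{\No}{\mathrm{No}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\home}{\mathrm{home}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\wri}{\mathrm{wr}}

\begin{document}
\sloppy
\title{Optimal Safraless Synthesis for Unrestricted Epistemic Temporal Specifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\paragraph{\textbf{Abstract.}}
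We study synthesis from KLTL, the single-agent logic of knowledge and linear time, against a partially observed environment with state set $S$. Bozianu, Dima and Filiot gave a Safraless procedure for the formulas in which knowledge occurs positively. It builds a universal co-B\"uchi tree automaton of size exponential in $|S|$, and its time bound is doubly exponential in $|S|$.

We give a Safraless procedure for all formulas $\varphi$ and show that it is optimal. Our automaton has $N=|S|\cdot 2^{O(|\varphi|)}$ states. We then prove that emptiness of any universal co-B\"uchi tree automaton with $N$ states reduces to a safety game on $2^{O(N\log N)}$ counter vectors, where earlier Safraless reductions need $2^{O(N^2\log N)}$. The resulting antichain algorithm runs in time $|S|^{|S|\cdot 2^{O(|\varphi|)}}$, up to a polynomial in the size of the model. Unconditional lower bounds of the same form hold for the running time and for the memory of strategies.

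\section{Introduction}

In \emph{reactive synthesis} one is given a specification and asks for a controller that meets it against every behaviour of an environment. For LTL the problem is \textsf{2ExpTime}-complete \cite{PR89}. The classical algorithm determinizes a B\"uchi automaton \cite{Safra} and solves a game on the result. The \emph{Safraless} method of Kupferman and Vardi \cite{KV05} works instead with a universal co-B\"uchi tree automaton (UCT). In its later forms \cite{SF07,FJR11}, it counts visits to the co-B\"uchi states and solves a safety game on vectors of counters. These vectors are ordered pointwise, so sets of them can be stored as antichains.

The method has a cost in the worst case. For a UCT with $N$ states it uses $N$ counters of $O(N\log N)$ bits each, and takes time $2^{O(N^2\log N)}$. Determinization \cite{Pit07} followed by a fast parity game solver \cite{CJKLS} takes time $2^{O(N\log N)}$.

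\paragraph{Synthesis with temporal epistemic objectives.}
When the controller sees only part of the environment, it is natural to specify what it must know, and what it must not know. The logic KLTL adds a knowledge operator $K$ to LTL for this purpose. Van der Meyden and Vardi \cite{MV} proved that single-agent KLTL synthesis is \textsf{2ExpTime}-complete. Their procedure labels strategy trees with knowledge sets and relies on Safra-like constructions. The full version of their paper also allows path quantifiers.

Bozianu, Dima and Filiot \cite{BDF} gave a Safraless procedure for the positive fragment, in which $K$ occurs only under an even number of negations. For a formula $\varphi$ and an environment with state set $S$, their UCT has $2^{O(|S|+|\varphi|)}$ states. Their bound on the safety game is therefore doubly exponential in $|S|$ as well as in $|\varphi|$. They leave the full logic as future work.

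\paragraph{Contributions.}
We remove the positivity assumption and make each step of the procedure optimal.
\begin{enumerate}
\item For every formula, with arbitrary negations and with path quantifiers, we construct a UCT with $|S|\cdot2^{O(|\varphi|)}$ states that describes exactly the realizing strategies (Theorem~\ref{thm:uct}).
\item We close the gap between the Safraless method and determinization. For every UCT with $N$ states, the safety game stays complete when it is restricted to the vectors that can be computed with $14N$ arithmetic operations (Theorem~\ref{thm:short}). There are only $2^{O(N\log N)}$ such vectors. Without a restriction, the antichains can have $2^{\Omega(N^2)}$ elements (Example~\ref{ex:plain}).
\item The resulting bound $|S|^{|S|\cdot2^{O(|\varphi|)}}$ on time and memory (Theorem~\ref{thm:main}) is tight up to the constant hidden in $O(|\varphi|)$, whatever algorithm is used (Theorem~\ref{thm:lower}).
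\end{enumerate}

The second item is the main technical result. We do not claim that its running time is new for algorithms that may determinize. As in \cite{KV05}, Safra trees appear in our completeness proof but not in the algorithm.

Several ingredients come from earlier work. Knowledge sets in the labels come from \cite{MV}, and fresh propositions for knowledge subformulas from \cite{BDF}. Writing the witnesses of existential claims into the tree is an idea of \cite{KV05}, used for CTL$^*$ in \cite{BSK17}. The proof of Theorem~\ref{thm:short} combines the age-ordered Safra trees of \cite{Pit07,Sch09} with a variant of the succinct progress measures of Jurdzi\'nski and Lazi\'c \cite{JL17}. Such measures were recently extended to Streett and Emerson--Lei games on explicit arenas \cite{HJP26}. Factorial lower bounds for B\"uchi automata go back to Michel \cite{Michel}, and Kupferman and Piterman \cite{KP09} proved them for witnesses of universal co-B\"uchi automata. Our lower bounds show in addition that the formula multiplies the exponent.

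\paragraph{Organization of the paper.}
Sections~\ref{sec:def} and~\ref{sec:aut} define the synthesis problem and the automata. Section~\ref{sec:uct} constructs the UCT, Section~\ref{sec:anti} gives the antichain algorithm, and Section~\ref{sec:lower} gives the lower bounds. The longer proofs are in the Appendix.

\section{KLTL Realizability and Synthesis}\label{sec:def}

\paragraph{\textbf{Environment model.}}
A model is a tuple $\ME=(\mathcal P,\Sigma_1,\Sigma_2,S,S_0,\Delta_e,\tau)$ of finite objects. Here $\mathcal P$ is a set of propositions, $\Sigma_1$ and $\Sigma_2$ are the actions of the system and of the environment, $S_0\subseteq S$ is the set of initial states, $\Delta_e\subseteq S\times\Sigma_1\times\Sigma_2\times S$, and $\tau:S\to2^{\mathcal P}$. We write $s\xrightarrow{a}s'$ if $(s,a,a',s')\in\Delta_e$ for some $a'\in\Sigma_2$. Every state has an $a$-successor for every $a\in\Sigma_1$. We assume $|S|\ge2$, and write $|\ME|$ for the size of an explicit description.

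\paragraph{\textbf{Observations and strategies.}}
Some propositions are declared visible. The \emph{observation} $\obs(s)$ is the class of states that agree with $s$ on these, and $\OO$ is the set of observations. A \emph{strategy} is a map $\lambda:\OO^+\to\Sigma_1$.\footnote{This is the convention of \cite{MV}. In \cite{BDF} the first action precedes all observations. To cover that case, try each first action $a$ on a model with fresh copies of the initial states, in which every action behaves as $a$.} The set $\exec(\ME,\lambda)$ of its \emph{executions} consists of the sequences $s_0s_1\dots$ with $s_0\in S_0$ and $s_i\xrightarrow{a_i}s_{i+1}$, where $a_i=\lambda(\obs(s_0)\dots\obs(s_i))$.

\paragraph{\textbf{The logic.}}
Formulas are given by
\[
\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\nx\varphi\mid\varphi\until\varphi\mid K\varphi\mid A\varphi ,
\]
with the usual abbreviations. The size $|\varphi|$ is that of the syntax tree. KLTL is the fragment without the path quantifier $A$, and LTL has neither $K$ nor $A$. A formula is evaluated at a position $i$ of an execution $\rho\in\exec(\ME,\lambda)$. The LTL operators have their usual meaning, and:
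\begin{itemize}
\item $K\gamma$ holds if $\gamma$ holds at position $i$ of every $\rho'\in\exec(\ME,\lambda)$ that has the same observations as $\rho$ at positions $0,\dots,i$;
\item $A\gamma$ holds if $\gamma$ holds at position $i$ of every $\rho'\in\exec(\ME,\lambda)$ that has the same states as $\rho$ at positions $0,\dots,i$.
\end{itemize}

\begin{definition}
A strategy $\lambda$ \emph{realizes} $\varphi$ in $\ME$ if $\varphi$ holds at position $0$ of every execution in $\exec(\ME,\lambda)$.
\end{definition}

The \emph{realizability} problem asks whether such a strategy exists. The \emph{synthesis} problem asks for one, given as a Moore machine that reads observations and outputs actions. Note that $\lambda$ realizes $\varphi$ iff it realizes $K\varphi$.

\section{Automata for Infinite Words and Trees}\label{sec:aut}

\paragraph{\textbf{Words.}}
For every LTL formula $\gamma$ one can construct, in time $2^{O(|\gamma|)}$, a nondeterministic B\"uchi word automaton with $2^{O(|\gamma|)}$ states that accepts exactly the models of $\gamma$ \cite{VW94}.

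\paragraph{\textbf{Trees.}}
A \emph{tree} over an alphabet $\Gamma$ with directions $D$ is a map $t:D^*\to\Gamma$. A Moore machine \emph{generates} $t$ if its output after reading $v$ is $t(v)$, for all $v$. A \emph{UCT} is a tuple $\TT=(\Gamma,Q,q_0,D,\Delta,\alpha)$ with $\Delta:Q\times\Gamma\times D\to2^Q$ and $\alpha\subseteq Q$. A \emph{run} along a branch $d_0d_1\dots$ of $t$ is a finite or infinite sequence $q_0q_1\dots$ with $q_{i+1}\in\Delta(q_i,t(d_0\dots d_{i-1}),d_i)$. The tree belongs to $\lang(\TT)$ if no run along any branch visits $\alpha$ infinitely often.

\section{Safraless Procedure for Full KLTL Synthesis}\label{sec:uct}

\paragraph{\textbf{Sketch of the construction.}}
At each history, the system announces which subformulas $K\gamma$ and $A\gamma$ are true. A positive announcement concerns all executions, so a universal automaton can check it. A negative one needs a single execution that violates $\gamma$. The system must supply this execution too, one step at a time, and the automaton only follows it. The system also announces its knowledge set. The automaton checks that set one element at a time, and never has to store a subset of $S$.

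\paragraph{\textbf{Knowledge sets and paths.}}
Let $\post_a(I,o)=\{s'\in o\mid s\xrightarrow{a}s'\text{ for some }s\in I\}$. For a strategy $\lambda$, $v\in\OO^+$ and $o\in\OO$, put
\[
I_\lambda(o)=S_0\cap o,\qquad I_\lambda(vo)=\post_{\lambda(v)}(I_\lambda(v),o).
\]
A \emph{point} is a pair $(v,s)$ with $s\in I_\lambda(v)$. A \emph{path} is an infinite sequence of points $(v_i,s_i)$ with $s_i\xrightarrow{\lambda(v_i)}s_{i+1}$ and $v_{i+1}=v_i\,\obs(s_{i+1})$. Each position of an execution starts a path, obtained by pairing states with their observation histories.

\begin{lemma}\label{lem:paths}
Every path arises in this way, and the truth of a formula at a position depends only on the path that starts there. A path from $(v,s)$ satisfies $A\gamma$ iff all paths from $(v,s)$ satisfy $\gamma$. It satisfies $K\gamma$ iff all paths from all points $(v,s')$ satisfy $\gamma$.
\end{lemma}
\begin{proof}
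By induction on $v$, we have $s\in I_\lambda(v)$ iff some prefix of an execution has observations $v$ and ends in $s$. Any such prefix can be continued by any path from $(v,s)$. The claims follow by induction on the formula. \qed
\end{proof}

Fix $\varphi$, and let $\BB$ be the set of subformulas of $K\varphi$ that have the form $K\gamma$ or $A\gamma$. For $\psi\in\BB$ with body $\gamma$, let
\[
Z^\lambda_\psi(v)=\{s\in I_\lambda(v)\mid\text{some path from $(v,s)$ violates }\gamma\}.
\]
If $\psi=A\gamma$, it holds at a point $(v,s)$ iff $s\notin Z^\lambda_\psi(v)$. If $\psi=K\gamma$, it holds there iff $Z^\lambda_\psi(v)=\emptyset$.

\paragraph{\textbf{Extended actions.}}
For $\psi\in\BB$ with body $\gamma$, replace each maximal subformula $\chi\in\BB$ of $\gamma$ by a fresh proposition $k_\chi$. Let $\mathcal A_\psi$ be a B\"uchi automaton for the \emph{negation} of the resulting LTL formula. Let $U$ be the disjoint union of the state sets of these automata, $\delta$ their transition function, and $U_\psi$ the set of initial states of $\mathcal A_\psi$. Then $|\BB|\le|U|=2^{O(|\varphi|)}$. Put $X=S\times U$. A pair $x=(s,u)$ is \emph{accepting} if $u$ is, and $\obs(x)=\obs(s)$.

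Consider a tuple $\sigma=(a,I,(Z_\psi)_{\psi\in\BB},w)$, where $a\in\Sigma_1$, $Z_\psi\subseteq I\subseteq S$, and $w$ is a partial map from $X$ to $X$. It defines the valuations
\[
\val_\sigma(s)=\tau(s)\cup\{k_{A\gamma}\mid s\notin Z_{A\gamma}\}\cup\{k_{K\gamma}\mid Z_{K\gamma}=\emptyset\}.
\]
Write $(s,u)\to_\sigma(s',u')$ if $s\xrightarrow{a}s'$ and $u'\in\delta(u,\val_\sigma(s))$. We call $\sigma$ an \emph{extended action} if:
\begin{description}
\item[(E1)] $x\to_\sigma w(x)$ for all $x\in\dom(w)$;
\item[(E2)] for all $\psi\in\BB$ and $s\in Z_\psi$, there is $u\in U_\psi$ with $(s,u)\in\dom(w)$.
\end{description}
Let $\Gamma$ be the set of extended actions. A tree $t:\OO^*\to\Gamma$ defines a strategy $\lambda_t$, where $\lambda_t(v)$ is the first component of $t(v)$. The root label plays no role.

\paragraph{\textbf{Tree automaton construction.}}
The UCT $\TT_\varphi$ has alphabet $\Gamma$, directions $\OO$, and states
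\[
\st{init},\ \st{main},\ \st{top},\ \bot,\qquad \st{in}_s,\ \st{out}_s\ \ (s\in S),\qquad\forall_x,\ \exists_x\ \ (x\in X).
\]
The initial state is $\st{init}$. The set $\alpha$ consists of $\bot$, all states $\exists_x$, and the states $\forall_x$ with $x$ accepting. For $Y\subseteq S$ and $\sigma$ as above, let
\begin{align*}
\chk(Y)&=\{\st{in}_s\mid s\in Y\}\cup\{\st{out}_s\mid s\in S\setminus Y\},\\
\No_\sigma&=\textstyle\bigcup_{\psi\in\BB}\,(I\setminus Z_\psi)\times U_\psi .
\end{align*}
The state $\bot$ is a sink. The states $\st{in}_s$, $\st{out}_s$ and $\st{top}$ test $s\in I$, $s\notin I$ and $Z_{K\varphi}=\emptyset$, respectively. They have no successor if the test succeeds, and go to $\bot$ otherwise. The other transitions are:
\begin{align*}
\Delta(\st{init},\sigma,o)&=\{\st{main},\st{top}\}\cup\chk(S_0\cap o),\\
\Delta(\forall_x,\sigma,o)&=\{\forall_{x'}\mid x\to_\sigma x',\ \obs(x')=o\},\\
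\Delta(\exists_x,\sigma,o)&=
\begin{cases}
\{\bot\}&\text{if }x\notin\dom(w),\\
\{\exists_{w(x)}\}&\text{if $x\in\dom(w)$ is not accepting and }\obs(w(x))=o,\\
\emptyset&\text{otherwise,}
\end{cases}\\
\Delta(\st{main},\sigma,o)&=\{\st{main}\}\cup\chk(\post_a(I,o))\cup\textstyle\bigcup_{x\in\No_\sigma}\Delta(\forall_x,\sigma,o)\\
&\qquad\cup\{\exists_{w(x)}\mid x\in\dom(w),\ \obs(w(x))=o\}.
\end{align*}
There are $N=4+2|S|+2|X|$ states, and $|\Gamma|\le|\Sigma_1|\cdot2^{|S|(1+|\BB|)}(|X|+1)^{|X|}$. Correctness is proved in Appendix~\ref{app:uct}, and gives:

\begin{theorem}\label{thm:uct}
For every formula $\varphi$ and model $\ME$, the UCT $\TT_\varphi$ has $N=|S|\cdot2^{O(|\varphi|)}$ states and $|\Sigma_1|\cdot2^{O(N\log N)}$ letters, and $\{\lambda_t\mid t\in\lang(\TT_\varphi)\}$ is the set of strategies that realize $\varphi$ in $\ME$.
\end{theorem}

\begin{remark}
The alphabet must be extended, even for positive formulas. The main theorem of \cite{BDF}, which is stated for a UCT over $\Sigma_1$, should be read with this proviso. Indeed, let the observation be a free bit, and let $p$ record the last action in $\Sigma_1=\{0,1\}$. Then $\lambda$ realizes $\Box(K\nx\nx p\vee K\nx\nx\neg p)$ iff $\lambda(v0)=\lambda(v1)$ for all $v\in\OO^+$. The strategies that play $000\dots$ and $011\dots$ both do so. The strategy that plays $0$ and then repeats the second observation forever does not. Yet each of its branches is a branch of one of the first two, so a UCT over $\Sigma_1$ that accepts those two accepts it as well.
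\end{remark}

\section{Antichain Algorithm}\label{sec:anti}

In this section $\TT=(\Gamma,Q,q_0,D,\Delta,\alpha)$ is an arbitrary UCT with $N$ states.

\paragraph{\textbf{Safety games on counter vectors.}}
A \emph{counter vector} is a map $F:Q\to\mathbb N$, where the value $0$ means that no run is in the state. It is \emph{initial} if $F(q_0)>0$. Vectors are compared pointwise. With $\max\emptyset=0$, and $[q'\in\alpha]\in\{0,1\}$ the truth value, put
\[
\suc(F,\sigma,d)(q')=\max\{F(q)+[q'\in\alpha]\mid F(q)>0,\ q'\in\Delta(q,\sigma,d)\}.
\]
Let $\FF$ be a finite family of vectors. In the safety game $G(\TT,\FF)$, from a position $F\in\FF$, Player~1 picks a letter $\sigma$ and Player~2 picks a direction $d$. Player~1 must then move to some $F'\in\FF$ with $\suc(F,\sigma,d)\le F'$. She \emph{wins the game} if she can play forever from some initial vector. Her winning region is the greatest fixpoint of
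\[
\mathrm{CPre}(W)=\{F\in\FF\mid\exists\sigma\,\forall d\,\exists F'\in W:\ \suc(F,\sigma,d)\le F'\}.
\]
As $\suc$ is monotone, $\mathrm{CPre}(W)$ is downward closed in $\FF$. It depends only on the maximal elements of $W$. So the iteration from $W=\FF$ can be carried out on antichains, for any family $\FF$.

\begin{lemma}\label{lem:sound}
If Player~1 wins $G(\TT,\FF)$, then $\TT$ accepts a tree generated by a Moore machine with at most $|\FF|$ states.
\end{lemma}
\begin{proof}
Take the winning region as the state set, starting in an initial vector. For each $F$ in it, fix an output $\sigma$ and successors $F'$ as in the definition of $\mathrm{CPre}$. Along a run of $\TT$ on the generated tree, the counter of the current state is positive, never decreases, and increases on each transition into $\alpha$. It is bounded because $\FF$ is finite. \qed
\end{proof}

For $\FF=\{0,\dots,B\}^Q$ this is the game of \cite{SF07,FJR11}, with counters shifted by one. The square in its complexity is not an artefact of the analysis.

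\begin{example}\label{ex:plain}
Let $r\ge2$ be a power of two. Take one direction, and letters $(c,i)$ with $0\le c\le2^r$ and $1\le i\le r$. With two states per bit of $c$ and a sink in $\alpha$, a UCT can force $c$ to count from $0$ to $2^r$, after which its runs stop. Add states $p_i\notin\alpha$ and $p_i'\in\alpha$, with all $p_i$ started from $q_0$. On a letter $(c,j)$ with $c<2^r$, both go to $p'_i$ if $j=i$, and to $p_i$ otherwise. Then $N=O(r)$, and Player~1 has to distribute $2^r$ increments among $r$ counters. So she needs $B-1\ge2^r/r$.

Halfway through the count, a position with $F(p_i)=B-y_i>0$ and $F(p'_i)=0$ for all $i$ is winning iff $\sum_iy_i\ge2^{r-1}$. There are $(2^r/r+1)^{r/2}$ choices with $y_{2i-1}+y_{2i}=2^r/r$ for all $i\le r/2$. All of them are winning, and no two have a common winning upper bound. Hence, for every sufficient $B$, the winning region has $2^{\Omega(N^2)}$ maximal elements.
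\end{example}

\paragraph{\textbf{Vectors with short programs.}}
We bound the cost of computing the counters, instead of their values. A \emph{program of length $\ell$} is a sequence of integers that starts with $0,1$ and has $\ell$ further terms. Each of these is the sum, difference or product of two earlier terms, possibly equal.

\begin{definition}
$\FF_\ell$ is the family of counter vectors whose entries all occur in a single program of length at most $\ell$.
\end{definition}

The family $\FF_\ell$ contains $\{0,\dots,\ell\}^Q$ and does not depend on the transitions of $\TT$. By Lemma~\ref{lem:sound}, one may increase $\ell$ gradually and stop at the first win, as is usually done with $B$. The following theorem, proved in Appendix~\ref{app:short}, says when to give up.

\begin{theorem}\label{thm:short}
Let $\TT$ be a UCT with $N$ states. Then $\lang(\TT)\ne\emptyset$ iff Player~1 wins $G(\TT,\FF_{14N})$.
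\end{theorem}

\paragraph{\textbf{Complexity.}}
There are at most $(3(\ell+2)^2)^\ell$ programs of length $\ell$. Each yields at most $(\ell+2)^N$ vectors, and its terms have $O(2^\ell)$ bits. So $\FF_{14N}$ has $2^{O(N\log N)}$ elements and can be listed in time $2^{O(N\log N)}$. The fixpoint is reached after at most $|\FF_{14N}|$ rounds. Emptiness of $\TT$ is therefore decided, and a Moore machine extracted, in time $2^{O(N\log N)}(|\Gamma||D|)^{O(1)}$.

For $\TT_\varphi$ we have $|D|\le|S|$ and $N\log N=2^{O(|\varphi|)}\,|S|\log|S|$. Projecting the outputs of the Moore machine onto $\Sigma_1$, we obtain our main result.

\begin{theorem}\label{thm:main}
For every formula $\varphi$ and model $\ME$, solving the safety game $G(\TT_\varphi,\FF_{14N})$ decides realizability in time $|S|^{|S|\cdot2^{O(|\varphi|)}}\cdot|\ME|^{O(1)}$. If $\varphi$ is realizable, it yields a realizing Moore machine with $|S|^{|S|\cdot2^{O(|\varphi|)}}$ states.
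\end{theorem}

\section{Lower Bounds}\label{sec:lower}

We construct an LTL formula of size $O(k)$ and a model with $O(n)$ states that force the system to maintain a queue of at least $n2^k$ values from $[n]=\{0,\dots,n-1\}$. Fix $k\ge1$ and $n\ge2$, and put $P=k2^k$ and $R=nP$.

\paragraph{\textbf{The formula.}}
Let $\theta_k$ be the conjunction of two formulas. The first says that $\st{first}$ and $\st{carry}$ hold at position $0$, that $\st{first}$ fails at positions $1,\dots,k-1$, and that $\st{bit}$ fails at positions $0,\dots,k-1$. With nested $\nx$ it has size $O(k)$. The second is
\begin{align*}
\Box\Big(&(\st{first}\leftrightarrow\nx^k\st{first})\wedge\big(\nx\st{carry}\leftrightarrow(\nx\st{first}\vee(\st{carry}\wedge\st{bit}))\big)\\
&\wedge\big(\nx^k\st{bit}\leftrightarrow\neg(\st{bit}\leftrightarrow\st{carry})\big)\wedge\big(\st{last}\leftrightarrow(\st{carry}\wedge\st{bit}\wedge\nx\st{first})\big)\Big).
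\end{align*}
The only model of $\theta_k$ over these four propositions is a cyclic $k$-bit counter. In it, $\st{last}$ holds exactly at the positions congruent to $-1$ modulo $P$.

Obtain $\theta'_k$ from $\theta_k$ by replacing each $\nx\gamma$ with $\nx(\neg\st{mark}\until(\st{mark}\wedge\gamma))$ and each $\Box\gamma$ with $\Box(\st{mark}\to\gamma)$. Let $\widehat\theta_k=\neg\st{mark}\until(\st{mark}\wedge\theta_k')$. A word with infinitely many marked positions satisfies $\widehat\theta_k$ iff the subsequence of these positions satisfies $\theta_k$. Our formula, of size $O(k)$, is
\[
\varphi_k=\Box\neg\st{bad}\ \wedge\ (\widehat\theta_k\to\Diamond\Box\neg\st{flag}).
\]
The proposition $\st{bad}$ is used only in the proof of the time bound.

\paragraph{\textbf{The model.}}
The observations are $0$, $1$ and $\#$. Let $\Sigma_1$ be any finite set with maps $\rd:\Sigma_1\to[n]$ and $\wri:\Sigma_1\times\{0,1,\#\}\to[n]$, giving the value read and the value written. A state consists of an observation, chosen freely at every step, and a hidden part. The hidden parts form two disjoint copies, one for each order ${\prec}\in\{<,>\}$ on $[n]$. Each copy contains:
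\begin{itemize}
\item $\st{idle}_j$ and $\st{drop}_j$ for $j\in[n]$, said to be at \emph{level} $j$, with $\st{drop}_j$ labelled by $\st{flag}$;
\item $\st{wait}_1,\dots,\st{wait}_{n-1}$;
\item $\st{mark}_\nu$ for $\nu\subseteq\{\st{first},\st{bit},\st{carry},\st{last}\}$, labelled by $\nu\cup\{\st{mark}\}$.
\end{itemize}
The states with hidden part $\st{idle}_j$ are initial. With current observation $b$ and action $a$, the hidden part moves as follows.
\begin{itemize}
\item From level $j$ it may go to $\st{idle}_j$, or to any $\st{drop}_{j'}$ with $j'\prec j$. If $\wri(a,b)=j$, it may also go to $\st{wait}_1$.
\item From $\st{wait}_i$ it goes to $\st{wait}_{i+1}$, and from $\st{wait}_{n-1}$ to any $\st{mark}_\nu$.
\item From $\st{mark}_\nu$ it goes to $\st{idle}_{\rd(a)}$ if $\st{last}\in\nu$, and to $\st{wait}_1$ otherwise.
\end{itemize}
The model has $18n+90$ states. Given a strategy $\lambda$ and observations $b_0b_1\dots$, let $a_t=\lambda(b_0\dots b_t)$. Call a time $t\ge R$ an \emph{error} if $\rd(a_t)\ne\wri(a_{t-R},b_{t-R})$.

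\begin{lemma}\label{lem:queue}
All executions with observations $b_0b_1\dots$ satisfy $\varphi_k$ iff there are finitely many errors.
\end{lemma}

The system can be made to store either its input or the tape of an alternating machine in this queue. Appendix~\ref{app:lower} proves the lemma and derives:

\begin{theorem}\label{thm:lower}
There is $\varepsilon>0$ such that the following hold for every $k\ge1$.
\begin{enumerate}
\item For every power of two $n\ge2$, there is a model with $18n+90$ states in which $\varphi_k$ is realizable, but only by Moore machines with at least $n^{n2^k}$ states.
\item No deterministic Turing machine decides, given $\ME$, whether $\varphi_k$ is realizable in $\ME$ in time $|S|^{\varepsilon2^k|S|}\cdot|\ME|^{O(1)}$.
\end{enumerate}
\end{theorem}

Thus both bounds of Theorem~\ref{thm:main} are tight, up to the constant in $O(|\varphi|)$. So is the number of states in Theorem~\ref{thm:uct}. Indeed, suppose that a UCT with $N$ states describes the strategies of item~1, over any extended alphabet. Theorem~\ref{thm:short} and Lemma~\ref{lem:sound} give $N\log N=\Omega(2^kn\log n)$, and hence $N=\Omega(n2^k/k)$.

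\section{Conclusion}

Synthesis from unrestricted single-agent epistemic specifications has worst-case complexity $|S|^{|S|\cdot2^{\Theta(|\varphi|)}}$, and a safety game on counter vectors attains it. Theorem~\ref{thm:short} is independent of the logic, so it applies to any problem that reduces to UCT emptiness. Our results concern the worst case, and we have not implemented the algorithm. Listing all short programs is unlikely to be a good way to do so. It remains to find a rule that generates the useful vectors on demand.

\begin{thebibliography}{99}
\bibitem{BSK17} R.~Bloem, S.~Schewe, and A.~Khalimov. CTL$^*$ synthesis via LTL synthesis. In \emph{SYNT}, 2017.
\bibitem{BDF} R.~Bozianu, C.~Dima, and E.~Filiot. Safraless synthesis for epistemic temporal specifications. In \emph{CAV}, 2014. arXiv:1405.0424.
\bibitem{CJKLS} C.~S. Calude, S.~Jain, B.~Khoussainov, W.~Li, and F.~Stephan. Deciding parity games in quasipolynomial time. In \emph{STOC}, 2017.
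\bibitem{CKS} A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer. Alternation. \emph{J. ACM}, 28(1), 1981.
\bibitem{EJ91} E.~A. Emerson and C.~S. Jutla. Tree automata, mu-calculus and determinacy. In \emph{FOCS}, 1991.
\bibitem{FJR11} E.~Filiot, N.~Jin, and J.-F. Raskin. Antichains and compositional algorithms for LTL synthesis. \emph{Formal Methods in System Design}, 39(3), 2011.
\bibitem{HJP26} D.~Hausmann, M.~Jurdzi\'nski, and N.~Piterman. Solving Streett and Emerson-Lei games with universal trees. arXiv:2608.16500, 2026.
\bibitem{HS66} F.~C. Hennie and R.~E. Stearns. Two-tape simulation of multitape Turing machines. \emph{J. ACM}, 13(4), 1966.
\bibitem{JL17} M.~Jurdzi\'nski and R.~Lazi\'c. Succinct progress measures for solving parity games. In \emph{LICS}, 2017.
\bibitem{KP09} O.~Kupferman and N.~Piterman. Lower bounds on witnesses for nonemptiness of universal co-B\"uchi automata. In \emph{FoSSaCS}, 2009.
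\bibitem{KV05} O.~Kupferman and M.~Y. Vardi. Safraless decision procedures. In \emph{FOCS}, 2005.
\bibitem{MV} R.~van der Meyden and M.~Y. Vardi. Synthesis from knowledge-based specifications. In \emph{CONCUR}, 1998. Full version: arXiv:1307.6333.
\bibitem{Michel} M.~Michel. Complementation is more difficult with automata on infinite words. Manuscript, CNET, Paris, 1988.
\bibitem{Pit07} N.~Piterman. From nondeterministic B\"uchi and Streett automata to deterministic parity automata. \emph{Logical Methods in Computer Science}, 3(3), 2007.
\bibitem{PR89} A.~Pnueli and R.~Rosner. On the synthesis of a reactive module. In \emph{POPL}, 1989.
\bibitem{Safra} S.~Safra. On the complexity of $\omega$-automata. In \emph{FOCS}, 1988.
\bibitem{Sch09} S.~Schewe. Tighter bounds for the determinisation of B\"uchi automata. In \emph{FoSSaCS}, 2009.
\bibitem{SF07} S.~Schewe and B.~Finkbeiner. Bounded synthesis. In \emph{ATVA}, 2007.
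\bibitem{VW94} M.~Y. Vardi and P.~Wolper. Reasoning about infinite computations. \emph{Information and Computation}, 115(1), 1994.
\end{thebibliography}

\appendix

\section{Correctness of the UCT Construction (Proof of Theorem~\ref{thm:uct})}\label{app:uct}

Let $t$ be a tree over $\Gamma$, let $\lambda=\lambda_t$, and write $I(v)$, $Z_\psi(v)$ and $w_v$ for the other components of $t(v)$. Let $H_t$ be the graph on $\OO^+\times X$ with an edge from $(v,x)$ to $(v\,\obs(x'),x')$ whenever $x\to_{t(v)}x'$. A vertex $(v,x)$ is \emph{accepting} if $x$ is. It is \emph{live} if it starts an infinite walk through infinitely many accepting vertices. By (E1), the maps $w_v$ select one outgoing edge at each vertex $(v,x)$ with $x\in\dom(w_v)$.

\begin{lemma}\label{lem:accept}
The tree $t$ is accepted by $\TT_\varphi$ iff the following hold.
\begin{description}
\item[(C1)] $I(v)=I_\lambda(v)$ for all $v\in\OO^+$, and $Z_{K\varphi}(o)=\emptyset$ for all $o\in\OO$.
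\item[(C2)] No vertex $(v,x)$ with $x\in\No_{t(v)}$ is live.
\item[(C3)] From every $(v,x)$ with $x\in\dom(w_v)$, the selected edges form an infinite walk through infinitely many accepting vertices.
\end{description}
\end{lemma}
\begin{proof}
The state $\st{main}$ is present at every node $v\in\OO^+$. The tests $\st{in}_s$ and $\st{out}_s$ all succeed iff $I$ obeys the recursion that defines $I_\lambda$. Together with $\st{top}$, this gives (C1).

The runs that enter the $\forall$-states from node $v$ follow exactly the walks of $H_t$ from the vertices $(v,x)$ with $x\in\No_{t(v)}$. This gives (C2).

A run that enters the $\exists$-states follows the selected edges. It visits $\alpha$ forever unless, after at least one edge, it reaches an accepting vertex at which $w$ is defined. At that vertex $\st{main}$ starts the same check again. So all these runs stop iff (C3) holds. \qed
\end{proof}

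\begin{lemma}\label{lem:live}
Let $\psi\in\BB$. Suppose that $I=I_\lambda$, and that $Z_\chi=Z^\lambda_\chi$ for all proper subformulas $\chi\in\BB$ of $\psi$. Then, for every point $(v,s)$, we have $s\in Z^\lambda_\psi(v)$ iff $(v,(s,u))$ is live for some $u\in U_\psi$.
\end{lemma}
\begin{proof}
An infinite walk from $(v,(s,u))$ consists of a path $(v_i,s_i)_{i\ge0}$ from $(v,s)$ and a run of $\mathcal A_\psi$ from $u$ on the word $(\val_{t(v_i)}(s_i))_{i\ge0}$. By Lemma~\ref{lem:paths} and the hypothesis, each proposition $k_\chi$ read by $\mathcal A_\psi$ has the truth value of $\chi$. So $\mathcal A_\psi$ accepts this word iff the path violates the body of $\psi$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:uct}]
Suppose that $t$ is accepted. We show $Z_\psi=Z^\lambda_\psi$ by induction on $\psi$, using Lemma~\ref{lem:live}. If $s\in Z_\psi(v)$, then (E2) and (C3) give a live vertex $(v,(s,u))$ with $u\in U_\psi$. If $s\in I(v)\setminus Z_\psi(v)$, then (C2) excludes such a vertex. This completes the induction. By (C1), we get $Z^\lambda_{K\varphi}(o)=\emptyset$ for all $o\in\OO$, so $\lambda$ realizes $\varphi$.

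Conversely, let $\lambda$ realize $\varphi$. Label each $v\in\OO^+$ with $\lambda(v)$, $I_\lambda(v)$ and the sets $Z^\lambda_\psi(v)$. These components already determine $H_t$. At each live vertex, let $w$ select a successor whose distance to the set of live accepting vertices is least. Leave $w$ undefined elsewhere. The selected successor is live. Along selected edges, the distance decreases until an accepting vertex is reached. Hence (E1) and (C3) hold. Lemma~\ref{lem:live} gives (E2) and (C2), and (C1) holds because $\lambda$ realizes $\varphi$. \qed
\end{proof}

\section{Reduction to Small Safety Games (Proof of Theorem~\ref{thm:short})}\label{app:short}

One direction is Lemma~\ref{lem:sound}. For the other, assume $\lang(\TT)\ne\emptyset$, and put $\beta=N+1$. We first obtain a finite graph of Safra trees, in the standard way. We then assign to each vertex $N$ progress values that together have few digits. Finally we assemble these values into counter vectors.

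\subsection{A finite graph of records}

A \emph{record} is a rooted tree with nodes $1,\dots,h$, in which parents are smaller than their children, together with a partial map $\home$ from $Q$ \emph{onto} $\{1,\dots,h\}$. We allow $h=0$. Smaller nodes are called \emph{older}, and the states in the domain of $\home$ are \emph{active}. We have $h\le N$. A record is determined by $\home$ and the parent map, so there are at most $\beta^{2N}$ records. The initial record has one node, and only $q_0$ is active.

A \emph{step} on $(\sigma,d)$ transforms a record as follows.
\begin{enumerate}
\item Give each node $u$ a new youngest child $u^+$. Order the nodes linearly: $u\sqsubset u'$ if $u'$ is a proper descendant of $u$, or if their branches separate and that of $u'$ goes to the older sibling.
\item Each active $q$ offers each $q'\in\Delta(q,\sigma,d)$ a node, namely $\home(q)$ if $q'\notin\alpha$ and $\home(q)^+$ if $q'\in\alpha$. A state that receives offers is \emph{placed} at the $\sqsubset$-greatest one. Fix a state that made this offer, and call it the \emph{predecessor}.
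\item A node is \emph{full} if some state is placed below it but none at it. A full node with no full proper ancestor \emph{flashes}. The new home of a placed state is the flashing ancestor of its place if there is one, and its place otherwise.
\item Delete the nodes that are not new homes. Renumber the rest, keeping the order of the old nodes and putting the new nodes last.
\end{enumerate}
A proper ancestor of a surviving node is not full and has no full ancestor. So some state is placed at it, and it survives. The result is therefore a record. A flashing node is an old node, survives, and is a leaf afterwards.

A step is \emph{$i$-stable} if the record has at least $i$ nodes and none of $1,\dots,i$ is deleted. These nodes then keep their numbers.

\begin{lemma}\label{lem:konig}
Apply the steps along a branch of an accepted tree, starting from the initial record. There is no $i$ such that almost all steps are $i$-stable and node $i$ flashes infinitely often.
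\end{lemma}
\begin{proof}
Suppose that $i$ is such a node, with all steps from time $j_0$ on being $i$-stable. For $j\ge j_0$, let $Y_j$ be the nonempty set of states whose home at time $j$ lies in the subtree of $i$. A state's place always lies in the subtree of its new home. So each state of $Y_{j+1}$ is placed in the subtree of $i$, and its predecessor is in $Y_j$. By K\"onig's lemma there is an infinite sequence of states $p_j\in Y_j$, each the predecessor of the next. Every active state is reached by a run, so this sequence is the tail of a run. Hence it eventually avoids $\alpha$.

From then on, the place of $p_{j+1}$ is the home of $p_j$. Take two later steps $j\to j+1$ and $j'\to j'+1$, with $j<j'$, at which $i$ flashes. The state $p_{j'+1}$ is placed strictly below $i$. Going backwards, the homes of $p_{j'},\dots,p_{j+1}$ are all strictly below $i$. But $i$ is a leaf at time $j+1$, a contradiction. \qed
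\end{proof}

\begin{lemma}\label{lem:graph}
There is a set $V$ of records containing the initial one, with a letter $\sigma_y$ for each $y\in V$, such that all steps from $y$ on $(\sigma_y,d)$, $d\in D$, lead into $V$ and the following holds. Let $G_i$ be the graph on $V$ whose edges are the $i$-stable steps among these. Then no cycle of $G_i$ contains a step at which node $i$ flashes.
\end{lemma}
\begin{proof}
Consider the game on records in which Player~1 picks $\sigma$ and Player~2 picks $d$. For a step, let $z\ge1$ be least such that the step is not $z$-stable. Let $g$ be the least flashing node, or $\infty$ if there is none. Give the step priority $2g+1$ if $g<z$, and $2z$ otherwise. Player~1 wins if the least priority seen infinitely often is even.

If that priority is $2i+1$, then almost all steps are $i$-stable and $i$ flashes infinitely often. By Lemma~\ref{lem:konig}, Player~1 therefore wins by following an accepted tree. In a parity game the winner has a positional winning strategy \cite{EJ91}. Let $y\mapsto\sigma_y$ be one, and let $V$ be the set of records reachable under it.

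On a cycle of $G_i$, all even priorities are at least $2i+2$. An $i$-stable step at which $i$ flashes has an odd priority of at most $2i+1$. A cycle containing such a step would be losing for Player~1. \qed
\end{proof}

\subsection{Progress values with few digits}

\begin{lemma}\label{lem:mu}
There are maps $\mu_0,\dots,\mu_N:V\to\{0,\dots,\beta^{2N}-1\}$ with $\mu_0=0$ and the following properties.
\begin{enumerate}
\item For $i\ge1$ and each edge $y\to y'$ of $G_i$, we have $\mu_i(y)\le\mu_i(y')$. The inequality is strict if node $i$ flashes.
\item For each $y$, the numbers $|\mu_i(y)-\mu_{i-1}(y)|$, $1\le i\le N$, have at most $3N$ nonzero digits in total when written in base $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $G_1\supseteq G_2\supseteq\dots\supseteq G_N$, so the strongly connected components of $G_{i+1}$ refine those of $G_i$. List the components of $G_1$ in topological order. Inside each of them, list the components of $G_2$ in topological order, and so on. Number the vertices $0,\dots,|V|-1$ accordingly. The component of $y$ in $G_i$ then occupies an interval $J_i(y)$. With $J_0(y)=\{0,\dots,|V|-1\}$, these intervals are nested.

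Let $y\to y'$ be an edge of $G_i$ with $J_i(y)\ne J_i(y')$. Take the least $j$ with $J_j(y)\ne J_j(y')$. The edge belongs to $G_j$, so $J_j(y)$ lies before $J_j(y')$. Hence $J_i(y)$ lies before $J_i(y')$. By Lemma~\ref{lem:graph}, this case applies whenever $i$ flashes on the edge.

Put $e_i=\lfloor\log_\beta|J_i(y)|\rfloor$. The interval $J_i(y)$ contains a multiple of $\beta^{e_i}$. Let $\mu_i(y)$ be the least one. It depends only on the interval, which proves item~1.

Both $\mu_i(y)$ and $\mu_{i-1}(y)$ are multiples of $\beta^{e_i}$ and lie in $J_{i-1}(y)$. Their difference is thus a multiple of $\beta^{e_i}$ of absolute value less than $\beta^{e_{i-1}+1}$. It has at most $e_{i-1}-e_i+1$ nonzero digits. These bounds sum to at most $e_0+N\le3N$. \qed
\end{proof}

\subsection{The counter vectors}

Put $\Lambda=\beta^{2N+1}$. Give node $i$ of a record $y\in V$ the \emph{weight}
\[
c_i(y)=(N+1-i)\,\beta^{2N}+\mu_i(y).
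\]
Then $1<c_i(y)<\Lambda$. Moreover $c_{i'}(y')>c_i(y)$ whenever $i'<i$, for all $y,y'\in V$.

The \emph{word} of a node is the sequence of weights on the branch from the root to that node. Words are ordered lexicographically, a proper prefix being smaller. A word $f_1\dots f_r$ with $r\le N$ has the \emph{value} $\sum_jf_j\Lambda^{N-j}$, and the order on such words agrees with the order on their values. Let $F_y(q)$ be the value of the word of $\home(q)$ if $q$ is active in $y$, and $0$ otherwise.

\begin{lemma}\label{lem:closed}
If the step on $(\sigma_y,d)$ leads from $y\in V$ to $y'$, then $\suc(F_y,\sigma_y,d)\le F_{y'}$.
\end{lemma}
\begin{proof}
In the extended tree, keep the weights of $y$ and give each new node the weight $1$. Older siblings have larger weights, so $\sqsubset$ is the order of the words.

Let $q$ be active and $q'\in\Delta(q,\sigma_y,d)$. The word of the node that $q$ offers to $q'$ is at least the word of $\home(q)$, and is greater if $q'\in\alpha$. The same therefore holds for the word of the place of $q'$. It remains to show that the word in $y'$ of the new home of $q'$ is at least the word of its place.

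The weight of a surviving node does not decrease from the extended tree to $y'$, and it increases if the node flashes. This is clear for a new node, and for an old node whose number decreases. If an old node keeps its number $i$, then the step is $i$-stable and Lemma~\ref{lem:mu} applies.

If the new home of $q'$ is its place, its word thus does not decrease at any position. Otherwise the new home is a flashing ancestor of the place. The weights above that ancestor do not decrease and its own weight increases. Its new word is then greater than the old word of each of its descendants. \qed
\end{proof}

\begin{lemma}\label{lem:cost}
$F_y\in\FF_{14N}$ for all $y\in V$.
\end{lemma}
\begin{proof}
Compute the following in order.
\begin{itemize}
\item The numbers $2,\dots,\beta$, with $N$ operations.
\item The powers $\beta^2,\dots,\beta^{2N+1}=\Lambda$, with $2N$ operations.
\item The powers of $\Lambda$ up to $\Lambda^{N-1}$, with at most $N$ operations.
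\item The numbers $\mu_1(y),\dots,\mu_N(y)$, each from the previous one. Each nonzero digit of a difference costs one product and one addition or subtraction. By Lemma~\ref{lem:mu}, this takes at most $6N$ operations.
\item The weights, with at most $2N$ operations.
\item The values of the nodes, with at most $2N$ operations. The value of a node is that of its parent, or $0$ for the root, plus its weight times a power of $\Lambda$.
\end{itemize}
The total is at most $14N$. \qed
\end{proof}

By Lemmas~\ref{lem:closed} and~\ref{lem:cost}, the set $W=\{F_y\mid y\in V\}$ lies in $\FF_{14N}$ and satisfies $W\subseteq\mathrm{CPre}(W)$. The vector of the initial record is initial. Hence Player~1 wins $G(\TT,\FF_{14N})$, which proves Theorem~\ref{thm:short}.

\section{Proofs of the Lower Bounds}\label{app:lower}

\begin{proof}[of Lemma~\ref{lem:queue}]
An \emph{excursion} is a part of an execution that leaves the $\st{idle}$ and $\st{drop}$ states and then returns to them. Suppose that an execution violates $\varphi_k$, so that it satisfies $\widehat\theta_k$ and has infinitely many flags. Each flag lowers the level with respect to $\prec$, and only an excursion can raise it. So there are infinitely many excursions, and infinitely many marks. By $\widehat\theta_k$, every excursion contains exactly $P$ marks. If it leaves at time $t$, its marks occur at times $t+n,t+2n,\dots,t+R$. It thus leads from level $\wri(a_t,b_t)$ to level $\rd(a_{t+R})$. Infinitely many excursions change the level, so there are infinitely many errors.

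Conversely, suppose that there are infinitely many errors. Then there are $j\ne j'$ and infinitely many times $t$ with $\wri(a_t,b_t)=j$ and $\rd(a_{t+R})=j'$. Choose infinitely many of these times at least $R+2$ apart, and take the copy in which $j\prec j'$. Start at level $j$ and idle until the next chosen time. Make an excursion with $P$ marks, which ends in $\st{idle}_{j'}$. Move to $\st{drop}_j$, and repeat. Label the successive marks with the model of $\theta_k$. This execution violates $\varphi_k$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}, item 1]
Let $n=2^r$ and $\Sigma_1=[n]$. Put $\rd(a)=a$ and $\wri(a,b)=(2a+b)\bmod n$, reading $\#$ as $0$. The system can avoid all errors, so $\varphi_k$ is realizable.

Under any realizing strategy, Lemma~\ref{lem:queue} gives $a_{t+R}\equiv2a_t+b_t\pmod n$ for almost all $t$. Put $H=rR$. Applying the congruence $r$ times shows that, for almost all $t$, the most significant of the $r$ bits of $a_{t+H}$ equals $b_t$.

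Consider a Moore machine with fewer than $2^H$ states. From any of its states, two different words of $\{0,1\}^H$ lead to the same state. Continue both with $0^H$. The last $H$ outputs coincide, so on one of the two inputs some bit is reproduced wrongly. The environment can repeat this forever, so the machine does not realize $\varphi_k$. Finally, $2^H=n^{R}\ge n^{n2^k}$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}, item 2]
By the time hierarchy theorem \cite{HS66}, some language $L$ is decidable in time $O(2^m)$ but not in time $O(2^{m/2})$, where $m$ is the input length. Deterministic time $2^{O(m)}$ equals alternating space $O(m)$ \cite{CKS}. So $L$ is decided by an alternating machine with a read-only input and a binary work tape of $\kappa m$ cells, for a constant $\kappa$. We may assume that it has two choices at each step and halts on all branches. The machine and $\kappa$ do not depend on $k$.

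Fix $k$, and take an input of large length $m$. Let $n=2^r$ be the least power of two with $rR\ge\kappa m$, where $R=nP$. Then $rR\le4\kappa m$. We view the work tape as $R$ words of $r$ bits.

\emph{The controller.} We define a finite controller. At each step it receives a word $z\in[n]$, a bit $g$ and an observation $b$. It outputs a word, and either changes state or \emph{fails}. It begins by outputting $R$ blank words, ignoring $z$. It then works in sweeps of $R$ steps, and simulates one move of the machine per sweep. In a sweep it outputs each $z$ unchanged, except for the word that holds the scanned cell. There it performs the move, chosen by $g$ in an existential state and by $b$ in a universal state. It fails if the machine rejects or leaves its tape. After acceptance it only copies. Whenever $b=\#$, it returns to its initial state.

The controller stores the machine state, the head positions, a position in the sweep and a few flags. Its state set $C$ therefore has size polynomial in $m$.

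\emph{The model.} Let $\Sigma_1=C\times[n]\times\{0,1\}$. Put $\rd(c,z,g)=z$, and let $\wri((c,z,g),b)$ be the controller's output. We add hidden states that check the components $c$. Encode $C$ in binary. For each bit position $i$ add states $(i,0)$ and $(i,1)$, and add one sink labelled $\st{bad}$. The state $(i,\xi)$ is initial if $\xi$ is bit $i$ of the controller's initial state. On action $(c,z,g)$ and observation $b$, it goes to the sink if bit $i$ of $c$ differs from $\xi$ or the controller fails. Otherwise it goes to $(i,\xi')$, where $\xi'$ is bit $i$ of the controller's next state.

The new states carry no flag. By Lemma~\ref{lem:queue}, a strategy realizes $\varphi_k$ iff, on every sequence of observations, its components $c$ follow the controller, the controller never fails, and there are finitely many errors.

\emph{Correctness.} If the input is in $L$, the system supplies the true $c$, returns as $z$ the word output $R$ steps earlier, and chooses $g$ by a winning strategy of the existential player. This realizes $\varphi_k$.

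If the input is not in $L$, let the environment play $\#$ just after each error. Otherwise it follows a winning strategy of the universal player in the current simulation. Suppose that the components $c$ are correct and there are finitely many errors. Then the last simulation is faithful, so it reaches a rejecting state and the controller fails. Hence $\varphi_k$ is not realizable.

\emph{The bound.} The model is computed in time polynomial in $m$. It has $18n+O(\log m)\le19n$ states for large $m$. Hence, for large $m$,
\[
2^k|S|\log_2|S|\le P\cdot19n\cdot2r\le152\,\kappa m .
\]
With $\varepsilon=1/(456\kappa)$, an algorithm as in item~2 would decide $L$ in time $2^{m/3}m^{O(1)}$. This contradicts the choice of $L$. \qed
\end{proof}

\end{document}
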